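\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\KA}{K_{\mathcal{A}}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A Cobham--Semenov theorem for polynomials over a finite field}
\author{Claude}
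\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-constant polynomial $P$ over a finite field $\F$ is the base of a numeration system for $\F[X]$. A set of polynomials is $P$-recognisable if its base-$P$ representations form a regular language. The analogue of Cobham's theorem for these sets has been an open problem since Rigo introduced them in 2008.

We determine the sets of polynomials, and of tuples of polynomials, that are recognisable in two multiplicatively independent bases $P$ and $Q$. They are the Boolean combinations of conditions on the residues, degrees and leading coefficients of affine forms whose linear parts commute with a power of $P$ and a power of $Q$. This class depends on the pair of bases. The sets recognisable in every base are obtained when the linear parts are differential operators.

The proof characterises the automata that accept such sets, most significant digit first. It follows that one can decide whether a $P$-recognisable set is $Q$-recognisable, and whether it is recognisable in every base.
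\end{abstract}

\section*{Introduction}

Let $\F$ be a finite field with $q$ elements and characteristic $p$, and let $m\ge1$. We write $M=\F[X]^m$ and $E=\F(X)^m$. The degree of a vector is the largest degree of its coordinates, with $\deg 0=-\infty$. A \emph{base} is a non-constant polynomial $P\in\F[X]$. Its \emph{digits} are the vectors of $M$ of degree less than $\deg P$, and the \emph{value} of a word of digits $u_{n-1}\cdots u_0$ is $\sum_i P^iu_i$. Each vector of $M$ is the value of a word that is unique up to leading zeroes. A set $S\subseteq M$ is \emph{$P$-recognisable} if the words with value in $S$ form a regular language. Two bases $P,Q$ are \emph{multiplicatively independent} if $P^a\neq Q^b$ for all $a,b\ge1$.

\subsection*{Our contribution}

We describe all the sets that are recognisable in two multiplicatively independent bases. Let $K$ be a subfield of $\F(X)$. A \emph{$K$-form} is a map $x\mapsto\lambda_0(x)+\gamma$ from $M$ to $\F[X]$, where $\gamma\in\F[X]$ and $\lambda_0:E\to\F(X)$ is a $K$-linear map that sends $M$ into $\F[X]$. A subset of $M$ is \emph{$K$-elementary} if it is defined by a finite Boolean combination of conditions of the following kinds, where $\lambda,\mu$ are $K$-forms, $C,D$ are non-zero polynomials and $k\ge1$.
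\begin{enumerate}
\item[(E1)] $D$ divides $\lambda(x)$.
\item[(E2)] $\lambda(x)\ne0$ and $\deg\lambda(x)\equiv j \pmod k$.
\item[(E3)] $\lambda(x)$ \emph{begins with} $C$, that is, $\deg(\lambda(x)-X^nC)<n$ for some $n\ge0$.
\item[(E4)] $\deg\lambda(x)\le\deg\mu(x)$.
\end{enumerate}
The equation $\lambda(x)=0$ is the case $\mu=0$ of (E4). Note that a $K$-elementary set is $K'$-elementary for every subfield $K'$ of $K$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $P,Q$ be multiplicatively independent bases. A subset of $\F[X]^m$ is both $P$-recognisable and $Q$-recognisable if and only if it is $\Fp(P^N,Q^N)$-elementary for some $N\ge1$.
\end{theorem}

The field in this statement cannot be dispensed with. For odd $p$, the set $\Fp[X^2]$ is recognisable in the bases $X^2$ and $X^2+1$, but not in base $X+1$ (Example~\ref{e.even}). Corollary~\ref{c.pairs} identifies the pairs of bases for which this phenomenon does not occur.

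For $j\ge0$, the \emph{Hasse derivative} $\partial_j$ is the $\F$-linear map defined by $\partial_jX^n=\binom nj X^{n-j}$. A \emph{differential form} is a map
\[
(x_1,\ldots,x_m)\longmapsto \gamma+\sum_{i,j}a_{ij}\,\partial_jx_i ,
\]
where the sum is finite and $\gamma,a_{ij}\in\F[X]$.

\begin{theorem}\label{t.all}
A subset of $\F[X]^m$ is recognisable in every base if and only if it is defined by a Boolean combination of conditions \textup{(E1)--(E4)} on differential forms.
\end{theorem}

\begin{theorem}\label{t.dec}
Given two bases $P,Q$ and an automaton accepting a set $S\subseteq\F[X]^m$ in base $P$, one can decide whether $S$ is $Q$-recognisable, and whether $S$ is recognisable in every base.
\end{theorem}

\subsection*{Motivations and related results}

The model for these statements is the classical theorem on integer bases.

\begin{theorem*}[Cobham \cite{Cobham}, Semenov \cite{Semenov}]
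A subset of $\mathbb N^m$ is recognisable in two multiplicatively independent integer bases if and only if it is definable in $\langle\mathbb N,+\rangle$.
\end{theorem*}

Honkala \cite{Honkala} for $m=1$, and Muchnik \cite{Muchnik} in general, showed that this property of a recognisable set is decidable.

Recognisable sets of polynomials were introduced by Rigo \cite{Rigo}, who raised the question of their dependence on the base. Rigo and Waxweiler \cite{RW,Waxweiler} characterised them in first-order logic. These works exhibit three families of sets that are recognisable in every base: residue classes, sets given by the degree modulo an integer, and sets given by leading coefficients. They correspond to (E1)--(E3) for $m=1$ and $\lambda(x)=x+\gamma$. A Cobham-like theorem is conjectured in the survey of Durand and Rigo \cite{DR}. To our knowledge, no characterisation had been proved, even for $m=1$. The most natural guess is that the three families generate all the examples. This guess is false (Proposition~\ref{p.counter}), and Theorems~\ref{t.main} and~\ref{t.all} say exactly what has to be added.

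Cobham's theorem has recently been extended to the Gaussian integers by Bustos-Gajardo, Fokkink and Yassawi \cite{BFY}, to orders of number fields by Chiera and Safer \cite{CS}, and to matrix bases of $\mathbb Z^d$ by Burnett \cite{Burnett}. These results concern free abelian groups of finite rank, and they do not apply to $\F[X]$. The function-field theorem of Adamczewski and Bell \cite{AB} answers a different question, about the coefficients of generalised power series.

The form of Theorem~\ref{t.char} follows the work of Boigelot, Mainz, Marsault and Rigo \cite{BMMR}. They characterise the minimal automata that accept a periodic set of integers, most significant digit first. In such an automaton, the state determines the value read modulo some integer (there is a \emph{pseudo-morphism} onto a residue automaton). Whatever else the state remembers is forgotten after boundedly many digits (\emph{ultimate equivalence}). The modulus is found by counting the states on circuits labelled by $0$. Our proof has similar features at each state separately. Local periods attach to a state $s$ a subspace $W_s$ of $E$, which can also be described by ultimate equivalence. The pseudo-morphism resembles the requirement that $s$ determine the value read modulo $W_s$, up to finitely many possibilities. The states on $0$-circuits carry an induction that reconstructs the accepted set.

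Two ideas in the proof are borrowed. Obtaining local periods from nearly equal powers of the two bases is the idea of Krebs' proof of Cobham's theorem \cite{Krebs}. Here these powers come from the identity $P^{p^k}-Q^{p^k}=(P-Q)^{p^k}$. Using local periods to lower the dimension is due to Muchnik \cite{Muchnik}. Neither argument carries over as it stands. In $\F[X]$, a period generates a group of order $p$ only, and two balls are either nested or disjoint, so that periods cannot be propagated through overlaps.

\subsection*{Generalisation to arbitrary families of bases}

The proof describes at once all the bases in which a given set $S$ is recognisable. Either they are pairwise multiplicatively dependent, or they are exactly the bases having a power in a certain subfield $K$ of $\F(X)$. In the second case, $S$ is $K$-elementary (Corollary~\ref{c.field}).

\section{Preliminaries}

Automata are finite, deterministic, complete and accessible, and they read the most significant digit first. We write $s\cdot u$ for the state reached from $s$ by the word $u$. A \emph{$0$-loop state} is a state $z$ such that $z\cdot0=z$. For such a state, $z\cdot u$ depends only on the value $x$ of $u$. We denote it by $z\cdot x$, and we put
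\[
S_z=\{x\in M\mid z\cdot x\text{ is final}\}.
\]
The initial state $\iota$ is always assumed to be a $0$-loop state, as it is in the minimal automaton of a recognisable set. The automaton \emph{accepts} the set $S_\iota$, and $x$ \emph{reaches} the state $\iota\cdot x$.

\subsection{Lengths and recognisable sets}

\begin{notation}
Let $P$ be a base of degree $d$.
\begin{itemize}
\item The \emph{length} $|y|$ of $y\in E$ is the least $n\ge0$ such that $\deg y<dn$. Thus $|y+y'|\le\max(|y|,|y'|)$, and $|P^iy|\le|y|+i$ for $i\ge0$.
\item $M_n$ is the finite group $\{y\in M\mid |y|\le n\}$. For $y\in M_n$, we let $[y]_n$ be the word of $n$ digits with value $y$. Addition in $M_n$ is performed digit by digit, without carries.
\item $\fl y\in M$ is the polynomial part of $y\in E$, taken in each coordinate. For $y\in M$, the vector $\fl{P^{-i}y}$ is obtained by erasing the last $i$ digits of $y$.
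\end{itemize}
\end{notation}

The ring $\F[X]$ is a free $\Fp[P]$-module of finite rank. Hence $\Fp(P)\,\F[X]$ is a domain of finite dimension over $\Fp(P)$, so it is the field $\F(X)$. It follows that $E$ has finite dimension over $\Fp(P)$ and is spanned by $M$. Every $\Fp[P]$-submodule of $M$ is finitely generated. Moreover, if $\rho$ is an $\Fp(P)$-linear map from $E$ to some $\F(X)^k$, then expanding $y$ in base $P$ gives
\begin{equation}\label{eq.bounded}
\forall y\in M\quad |\rho(y)|\le|y|+e,
\end{equation}
where $e$ is the largest length of the image of a digit. Since $M$ is finitely generated over $\Fp[P]$, there is also a non-zero polynomial $\Delta$ such that $\Delta\rho$ takes polynomial values on $M$.

For $S\subseteq M$ and $y\in M_n$, we write $S/(n,y)=\{x\in M\mid P^nx+y\in S\}$. These sets correspond to the right quotients of the language of $S$. Therefore $S$ is $P$-recognisable if and only if they are finite in number. Each of them is obtained from one with $n$ a multiple of $N$ by taking a further quotient by fewer than $N$ digits. So $P$-recognisability and $P^N$-recognisability are equivalent. If $\Ac$ is an automaton in base $P$, we let $\Ac^N$ be the automaton in base $P^N$ that has the same states and reads $N$ digits at a time. A vector reaches the same state in $\Ac$ and in $\Ac^N$.

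\subsection{Stationary automata and ultimate equivalence}

For two states $s,s'$, we write $s\equiv_ns'$ if the same words of length exactly $n$ are accepted from $s$ and from $s'$.

\begin{definition}
An automaton is \emph{stationary} if the following conditions hold.
\begin{enumerate}
\item[(S1)] For every state $s$, the state $s\cdot0$ is a $0$-loop state.
\item[(S2)] For every state $s$, the set of states reached from $s$ by the words of length $n$ is the same for all $n\ge1$. We denote it by $\Succ(s)$.
\item[(S3)] The relation $\equiv_n$ is the same for all $n\ge1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l.stat}
For every automaton $\Ac$, one can compute $N\ge1$ such that $\Ac^N$ is stationary. Every power of a stationary automaton is stationary.
\end{lemma}

\begin{proof}
Consider the action of $0$ on states, the map sending a set of states to the set of its immediate successors, and the map sending a relation $\equiv$ on states to $\{(s,s')\mid s\cdot a\equiv s'\cdot a\text{ for every digit }a\}$. The third map sends $\equiv_n$ to $\equiv_{n+1}$. All three are maps from a finite set to itself, and it suffices to choose $N$ such that their $N$-th iterates are idempotent. The second claim is immediate.
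\end{proof}

\begin{remark}\label{r.ue}
Two states are \emph{ultimately equivalent} \cite{BMMR} if every sufficiently long word leads from both to the same state. In a minimal stationary automaton, this relation is $\equiv_1$. Indeed, ultimately equivalent states satisfy $s\equiv_ns'$ for large $n$, hence for $n=1$. Conversely, if $s\equiv_1s'$, then by (S3) the states $s\cdot a$ and $s'\cdot a$ accept the same language for each digit $a$, and so they are equal.
\end{remark}

\section{Elementary sets}

\subsection{Recognisability of elementary sets}

\begin{proposition}\label{p.easy}
If the field $K$ contains a power of the base $P$, then every $K$-elementary set is $P$-recognisable.
\end{proposition}

\begin{proof}
We may replace $P$ by a power, so we assume $P\in K$. Recognisable sets are closed under Boolean operations, and it suffices to treat a single condition.

We first take $\lambda$ and $\mu$ to be coordinate maps; the resulting sets are known to be recognisable \cite{Rigo,RW}, and we recall why. For (E1), the automaton stores the value modulo $D$. For (E4), it inspects the first non-zero digit. For (E2) and (E3), replace $P$ by its power of exponent $k(q-1)p^i$, where $p^i>\deg C$. Then $k$ divides $d$, we have $d>\deg C$, and the first $\deg C+1$ coefficients of each $P^n$ are $1,0,\ldots,0$. So the first two digits of a polynomial determine its degree modulo $k$ and its first $\deg C+1$ coefficients.

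A general condition defines a set $\Lambda^{-1}(Y)$, where $Y$ is one of the sets just considered and $\Lambda$ is a $K$-form or a pair of $K$-forms. Let $\Lambda_0$ be the linear part of $\Lambda$. By \eqref{eq.bounded}, there is a constant $e$ such that, for all $n$ and $y\in M_n$, we have $\Lambda(y)=P^ny'+y''$ with $y',y''$ polynomial, $|y'|\le e$ and $|y''|\le n$. Then $\Lambda(P^nx+y)=P^n(\Lambda_0(x)+y')+y''$, so that
\[
\Lambda^{-1}(Y)/(n,y)=\{x\in M\mid\Lambda_0(x)+y'\in Y/(n,y'')\}.
\]
There are finitely many such sets.
\end{proof}

\subsection{Leading digits}

If $y\in E$ and $|y|\ge L\ge 1$, we let $\head_L(y)=\fl{P^{L-|y|}y}$. This element of $M_L$ consists of the first $L$ digits of $y$.

\begin{lemma}\label{l.head}
Let $K$ be a subfield of $\F(X)$ containing $P$, and let $\rho:E\to E$ be $K$-linear. For all $\ell_0\ge L\ge1$ and $h\in M_L$, the set
\[
\Gamma_h=\{x\in M\mid |\rho(x)|\ge\ell_0\text{ and }\head_L(\rho(x))=h\}
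\]
is $K$-elementary.
\end{lemma}

\begin{proof}
Choose a non-zero polynomial $\Delta$ such that $\Delta\rho(M)\subseteq X^{dL}M$. The coordinates $\lambda_1,\ldots,\lambda_m$ of $\Delta\rho$ are $K$-forms, and their non-zero values have more than $dL$ coefficients. Put $\delta=\max_i\deg\lambda_i(x)=\deg\Delta+\deg\rho(x)$. The condition $|\rho(x)|\ge\ell_0$ is a lower bound on $\delta$, which is expressed by (E4). Assume that it holds, and put $n=|\rho(x)|-L$.

The $i$-th coordinate of the head is the polynomial part of $\lambda_i(x)/(\Delta P^n)$. This fraction has degree
\[
(\deg\rho(x)-dn)-(\delta-\deg\lambda_i(x)).
\]
The first term is less than $dL$ and is determined by $\delta$ modulo $d$. Hence the polynomial part is zero if $\delta-\deg\lambda_i(x)\ge dL$. Otherwise, it is determined by the degree of the fraction and by the first $dL$ coefficients of $\lambda_i(x)$, $\Delta$ and $P^n$, padded with zeroes if necessary. Let $N=(q-1)p^k$, with $p^k\ge dL$. The first $dL$ coefficients of $P^N$ are $1,0,\ldots,0$. So those of $P^n$ depend only on $n$ modulo $N$, hence only on $\delta$ modulo $dN$.

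The head is therefore a function of the residue of $\delta$ modulo $dN$, of the numbers $\min(\delta-\deg\lambda_i(x),\,dL)$, and of the first $dL$ coefficients of each non-zero $\lambda_i(x)$. These data take finitely many values. Each value is described by conditions (E2)--(E4) on the $K$-forms $X^j\lambda_i$.
\end{proof}

\section{Periods of a stationary automaton}

\begin{notation}
In this section, $\Ac$ is a stationary automaton in base $P$. For a state $s$ and $n\ge0$, the \emph{pattern} $f_{s,n}:M_n\to\{0,1\}$ is defined by $f_{s,n}(y)=1$ if and only if $s\cdot[y]_n$ is final. A vector $T\in M_n$ is a \emph{period} of $f_{s,n}$ if $f_{s,n}(y+T)=f_{s,n}(y)$ for all $y\in M_n$.
\end{notation}

\subsection{The subspace attached to a state}

\begin{lemma}\label{l.period}
Let $T\in M$ and $n>k\ge|T|$. Then $T$ is a period of $f_{s,n}$ if and only if it is a period of $f_{t,k}$ for every $t\in\Succ(s)$.
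\end{lemma}

\begin{proof}
Adding $T$ changes only the last $k$ digits. By (S2), the states reached from $s$ by the first $n-k$ digits are exactly those of $\Succ(s)$.
\end{proof}

In particular, whether $T$ is a period of $f_{s,n}$ does not depend on $n$, provided that $n>|T|$.

\begin{definition}
For a state $s$, we let $H_s$ be the group of the vectors $T\in M$ that are periods of $f_{s,n}$ for one, hence for every, $n>|T|$. We put $\Pi_s=H_s\cap PM$, and we let $W_s$ be the $\Fp(P)$-subspace of $E$ spanned by $\Pi_s$. The \emph{field of $\Ac$} is
\[
\KA=\{\alpha\in\F(X)\mid \alpha W_s\subseteq W_s\text{ for every state }s\}.
\]
\end{definition}

The set $\KA$ is a ring lying between $\Fp(P)$ and its finite extension $\F(X)$, so it is indeed a field.

\begin{lemma}\label{l.props}
The following properties hold for every state $s$.
\begin{enumerate}
\item[(a)] Let $T\in M_k$. Then $PT\in\Pi_s$ if and only if $t\cdot[y]_k\equiv_1t\cdot[y+T]_k$ for all $t\in\Succ(s)$ and $y\in M_k$.
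\item[(b)] $\Pi_s$ is an $\Fp[P]$-module, and it has finite index in $H_s$.
\item[(c)] If $s'$ is reachable from $s$, then $H_s\subseteq H_{s'}$, $\Pi_s\subseteq\Pi_{s'}$ and $W_s\subseteq W_{s'}$.
\item[(d)] If $s$ is a $0$-loop state, then $S_s+H_s=S_s$.
\item[(e)] The space $W_s$ is the same in $\Ac$ and in $\Ac^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\in M_k$ and $i\ge1$. By Lemma~\ref{l.period}, $P^iT\in H_s$ if and only if $P^iT$ is a period of $f_{t,k+i}$ for every $t\in\Succ(s)$. This means that $t\cdot[y]_k\equiv_it\cdot[y+T]_k$ for all $t\in\Succ(s)$ and $y\in M_k$. The case $i=1$ is (a). By (S3), the condition does not depend on $i$, so $\Pi_s$ is stable under multiplication by $P$. Since $M/PM$ is finite, (b) follows.

Item (c) follows from Lemma~\ref{l.period} and the inclusion $\Succ(s')\subseteq\Succ(s)$. For (d), observe that $f_{s,n}$ is the characteristic function of $S_s\cap M_n$.

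The patterns of $\Ac^N$ are the $f_{s,Nn}$, so $H_s$ is the same in both automata. The module of $s$ in $\Ac^N$ is thus $H_s\cap P^NM$, which lies between $P^N\Pi_s$ and $\Pi_s$. Its span over $\Fp(P^N)$ is therefore that of $\Pi_s$. This span is $W_s$, because $\Pi_s$ is an $\Fp[P]$-module and $\Fp(P^N)\,\Fp[P]=\Fp(P)$. This proves (e).
\end{proof}

By (a) and Remark~\ref{r.ue}, when $\Ac$ is minimal, $W_s$ is spanned by the translations that, after $s$, always lead to ultimately equivalent states. The next definition asks the state to remember the value read in the other directions. It plays the role of the pseudo-morphism of \cite{BMMR}.

\begin{definition}
The automaton $\Ac$ is \emph{coherent} if, for every state $s$, the vectors that reach $s$ lie in finitely many cosets of $W_s$.
\end{definition}

\subsection{The $0$-loop states of a coherent automaton}

\begin{lemma}\label{l.const}
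If $\Ac$ is coherent, there is an integer $c\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] For every state $s$ and every $w\in W_s$, there is $T\in\Pi_s$ such that $|w-T|\le c$.
\item[(b)] For every $0$-loop state $z$ and every $x\in M$, there is $w\in W_{z\cdot x}\cap M$ such that $|x-w|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_1,\ldots,T_k$ generate the module $\Pi_s$, and write $w=\sum_i\alpha_iT_i$ with $\alpha_i\in\Fp(P)$. Each $\alpha_i$ is the sum of some $\beta_i\in\Fp[P]$ and of a fraction of negative degree. Then $T=\sum_i\beta_iT_i$ satisfies $|w-T|\le\max_i|T_i|$.

(b) By coherence, there is a finite set $Y\subseteq M$ such that every vector reaching a state $s$ belongs to $Y+W_s$. Let $x_0$ reach $z$, and let $s=z\cdot x$. Since $z$ is a $0$-loop state, $P^nx_0+x$ reaches $s$ for every $n\ge|x|$. Two of these vectors, with distinct exponents $n$ and $n'$, are congruent modulo $W_s$. So $(P^n-P^{n'})x_0\in W_s$, and hence $x_0\in W_s$. It follows that $x\in Y+W_s$.
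\end{proof}

The next statement is the main step. Far from the subspace $W_z$, the set $S_z$ coincides piecewise with the sets of $0$-loop states whose subspaces are strictly larger.

\begin{proposition}\label{p.reduce}
Let $\Ac$ be coherent, let $z$ be a $0$-loop state, and let $\rho$ be an $\Fp(P)$-linear projector of $E$ with kernel $W_z$. There are integers $\ell_0\ge L\ge1$ with the following property. For each $h\in M_L$ such that the set $\Gamma_h$ of Lemma~\ref{l.head} is not empty, there is a $0$-loop state $z'$ satisfying
\[
W_{z'}\supsetneq W_z\qquad\text{and}\qquad S_z\cap\Gamma_h=S_{z'}\cap\Gamma_h .
\]
\end{proposition}

\begin{proof}
Let $c$ be given by Lemma~\ref{l.const}, let $e$ be given by \eqref{eq.bounded}, and let $r$ be the dimension of $E$ over $\Fp(P)$. We put
\[
g=2c+e+2,\qquad L=(r+1)g,\qquad \ell_0=L+c .
\]
Let $x\in\Gamma_h$ and $\ell=|\rho(x)|$. Since $x-\rho(x)\in W_z$, Lemma~\ref{l.const}(a) provides $\tilde x\in M$ such that
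\begin{equation}\label{eq.tilde}
\tilde x-x\in\Pi_z\qquad\text{and}\qquad|\tilde x-\rho(x)|\le c .
\end{equation}
For $1\le k\le r+1$, let $n_k=\ell-kg$. Then $n_k\ge c$, and so
\[
y_k:=\fl{P^{-n_k}\tilde x}=\fl{P^{-n_k}\rho(x)}=\fl{P^{kg-L}h}.
\]
Thus the prefix $y_k$ of $\tilde x$ and the state $s_k=z\cdot y_k$ depend only on $h$. By Lemma~\ref{l.props}(c),
\[
W_z\subseteq W_{s_1}\subseteq\cdots\subseteq W_{s_{r+1}} .
\]

\smallskip
\emph{The first inclusion is strict.} Assume that $W_{s_1}=W_z$. By Lemma~\ref{l.const}(b), $|y_1-w|\le c$ for some $w\in W_z\cap M$. The vector $x'=\tilde x-P^{n_1}w$ then belongs to $M_{n_1+c}$, and $\rho(x')=\rho(x)$. Now \eqref{eq.bounded} gives $\ell\le n_1+c+e<\ell$, a contradiction.

\smallskip
\emph{Choice of $z'$.} The $r+1$ spaces $W_{s_k}$ have dimensions between $1$ and $r$. Let $k\le r$ be the least index such that $W_{s_k}=W_{s_{k+1}}$. We write $s=s_k$, $n=n_k$ and $n'=n_{k+1}=n-g$. By Lemma~\ref{l.const}(b), the vector $y_{k+1}$ is within length $c$ of an element of $W_s$. Applying Lemma~\ref{l.const}(a) twice, we find $U,A\in\Pi_s$ such that
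\[
|y_{k+1}-U|\le c\qquad\text{and}\qquad|P^{-c-1}U-A|\le c .
\]
We choose $U$ and $A$ as functions of $h$ alone, and we set $z'=(z\cdot A)\cdot0$. By (S1), it is a $0$-loop state.

\smallskip
\emph{Inserting zeroes.} Let
\[
T=P^{n'}(U-P^{c+1}A)\qquad\text{and}\qquad v=\tilde x-P^{n'}U .
\]
Then $T\in\Pi_s$, $|T|\le n'+2c+1<n$, $|v|\le n'+c$, and
\begin{equation}\label{eq.split}
\tilde x-T=P^{n'+c+1}A+v .
\end{equation}
The vectors $\tilde x$ and $\tilde x-T$ differ only in their last $n$ digits, and their common prefix $y_k$ leads from $z$ to $s$. As $T$ is a period of $f_{s,n}$, we have $\tilde x\in S_z$ if and only if $\tilde x-T\in S_z$. By \eqref{eq.split}, the vector $\tilde x-T$ is written as $A$, followed by the digit $0$, followed by $[v]_{n'+c}$. Hence $\tilde x-T\in S_z$ if and only if $v\in S_{z'}$.

On this run, $s$ is visited when $n$ digits remain, and $z'$ is visited when $n'+c<n$ digits remain. So $z'$ is reachable from $s$. This yields $\Pi_z\subseteq\Pi_s\subseteq\Pi_{z'}$ and $W_{z'}\supseteq W_s\supsetneq W_z$. In particular, $v-x=(\tilde x-x)-P^{n'}U$ belongs to $\Pi_{z'}$. Using \eqref{eq.tilde} for the first equivalence, and Lemma~\ref{l.props}(d) for the first and the last, we obtain
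\[
x\in S_z\iff\tilde x\in S_z\iff v\in S_{z'}\iff x\in S_{z'} .\qedhere
\]
\end{proof}

\begin{proposition}\label{p.elem}
If $\Ac$ is coherent, then $S_z$ is $\KA$-elementary for every $0$-loop state $z$. In particular, the set accepted by $\Ac$ is $\KA$-elementary.
\end{proposition}

\begin{proof}
We use induction on the codimension of $W_z$. Since $W_z$ is a $\KA$-subspace, it is the kernel of a $\KA$-linear projector $\rho$. Let $L$ and $\ell_0$ be given by Proposition~\ref{p.reduce}. The set $M$ is the union of $\Gamma=\{x\in M\mid|\rho(x)|<\ell_0\}$ and of the finitely many sets $\Gamma_h$. If $W_z=E$, every $\Gamma_h$ is empty. In all cases, each $S_z\cap\Gamma_h$ is $\KA$-elementary by Proposition~\ref{p.reduce}, Lemma~\ref{l.head} and the induction hypothesis.

It remains to treat $S_z\cap\Gamma$. Choose a non-zero polynomial $\Delta$ such that $\Delta\rho(M)\subseteq M$. The map $\Delta\rho$ takes finitely many values on $\Gamma$. So $\Gamma$ is a finite union of cosets of $W_z\cap M$, each defined by equations on $\KA$-forms. The $\Fp[P]$-module $W_z\cap M$ is finitely generated and lies in the span of $\Pi_z$. Hence $D(W_z\cap M)\subseteq\Pi_z$ for some non-zero $D\in\Fp[P]$. If two vectors $x,x'$ of one coset are congruent modulo $DM$, then $(x-x')/D\in W_z\cap M$, and so $x-x'\in\Pi_z$. By Lemma~\ref{l.props}(d), membership in $S_z$ within a coset depends only on the residues of the coordinates modulo $D$. These residues are described by (E1).
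\end{proof}

\section{Characterisation of automata accepting $Q$-recognisable sets}

We can now tell, from an automaton in base $P$, whether the set that it accepts is recognisable in another base.

\begin{theorem}\label{t.char}
Let $P,Q$ be multiplicatively independent bases, and let $\Ac$ be a stationary automaton accepting a set $S$ in base $P$. Then $S$ is $Q$-recognisable if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] Some power $Q^b$, $b\ge1$, belongs to $\KA$.
\item[(b)] The automaton $\Ac$ is coherent.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of forward direction]
Let $\Bc$ be an automaton accepting $S$ in base $Q$. By Lemmas~\ref{l.stat} and~\ref{l.props}(e), we may replace $P$ and $Q$ by powers, and $\Ac$ and $\Bc$ by the corresponding automata, without affecting (a) or (b). We do so three times. First, we make $P$ and $Q$ monic and of the same degree; they are distinct by independence. Second, we raise both to a power $k\ge2$ prime to $p$. The quotient $(P^k-Q^k)/(P-Q)$ has degree $(k-1)\deg P$, so the difference of the bases becomes non-constant. Third, we raise both to a common power that makes $\Bc$ stationary, which multiplies their difference by a non-zero polynomial. We may thus assume that $\Ac$ and $\Bc$ are stationary, that $P$ and $Q$ have the same degree $d$, and that $R=P-Q$ satisfies
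\[
1\le\deg R\le d-1 .
\]
Lengths are then the same in both bases. The objects attached to $\Bc$ are written with a prime.

\medskip

Let $s$ be a state of $\Ac$, let $x$ reach $s$, and let $t$ be the state reached by $x$ in $\Bc$. Let $n$ be a power of $p$, large enough that $n>\deg x+d$. Then $P^n-Q^n=R^n$ and $|R^nx|<n$. For $y\in M_n$, the vector $P^nx+y$ is equal to $Q^nx+(y+R^nx)$. Reading it in both automata gives
\begin{equation}\label{eq.shift}
\forall y\in M_n\quad f_{s,n}(y)=f'_{t,n}(y+R^nx).
\end{equation}
So these two patterns have the same periods. Since $n$ is arbitrarily large, $H_s=H'_t$. We call this group $H$.

\medskip

We prove (a). Let $T\in\Pi_s$. The group $H\cap PQM$ has finite index in $H$, the ring $\Fp[P]$ is infinite, and $\Fp[P]\,T\subseteq H$. Hence $\varphi T\in H\cap PQM$ for some non-zero $\varphi\in\Fp[P]$. In particular, $\varphi T$ belongs to $\Pi'_t=H\cap QM$, which is an $\Fp[Q]$-module by Lemma~\ref{l.props}(b). Therefore $Q\varphi T\in H\cap PM=\Pi_s$, and so $QT\in W_s$. This shows that $QW_s\subseteq W_s$. As $s$ is arbitrary, $Q\in\KA$.

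\medskip

We prove (b). Let $x'$ be another vector reaching $s$ in $\Ac$ and $t$ in $\Bc$. For every large power $n$ of $p$, equation \eqref{eq.shift} holds for both $x$ and $x'$. So $R^n(x-x')$ is a period of $f'_{t,n}$. Its length is less than $n$, hence it belongs to $H$. Since $\Pi_s$ has finite index in $H$, there are two distinct such powers $n,n'$ with
\[
(R^n-R^{n'})(x-x')\in\Pi_s\subseteq W_s .
\]
The factor $R^n-R^{n'}$ is non-zero because $R$ is not constant, and it belongs to the field $\KA$ because $P$ and $Q$ do. Thus $x-x'\in W_s$. The vectors reaching $s$ therefore lie in at most as many cosets of $W_s$ as $\Bc$ has states.
\end{proof}

\begin{proof}[Proof of backward direction]
By (b) and Proposition~\ref{p.elem}, the set $S$ is $\KA$-elementary. By (a) and Proposition~\ref{p.easy}, it is $Q$-recognisable.
\end{proof}

\begin{corollary}\label{c.field}
Let $\Ac$ be a stationary automaton accepting a set $S$ in base $P$. If $\Ac$ is not coherent, then $S$ is recognisable only in the bases multiplicatively dependent on $P$. If $\Ac$ is coherent, then $S$ is $\KA$-elementary, and it is recognisable exactly in the bases that have a power in $\KA$.
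\end{corollary}

\begin{proof}
Combine Theorem~\ref{t.char} and Proposition~\ref{p.elem}. A base dependent on $P$ has a power in $\Fp(P)\subseteq\KA$, and $S$ is recognisable in such a base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $S$ be recognisable in the bases $P$ and $Q$. By Lemma~\ref{l.stat}, it is accepted by a stationary automaton $\Ac$ in some base $P^a$. By Corollary~\ref{c.field}, $S$ is $\KA$-elementary and $\KA$ contains some $Q^b$. So $\KA$ contains $\Fp(P^{ab},Q^{ab})$, and we take $N=ab$. The converse is Proposition~\ref{p.easy}.
\end{proof}

\begin{example}\label{e.even}
Let $m=1$, $\F=\Fp$, $P=X^2$ and $S=\Fp[X^2]$. The minimal automaton $\Ac$ has a final initial state $\iota$, which loops on the constant digits, and a non-final sink $\bot$, which is reached by any other digit. It is stationary, with $H_\iota=\Fp[X^2]$, $W_\iota=\Fp(X^2)$ and $W_\bot=\Fp(X)$. Hence $\Ac$ is coherent and $\KA=\Fp(X^2)$. If $p=2$, the square of every base is in $\KA$, so $S$ is recognisable in every base. If $p$ is odd, $S$ is recognisable exactly in the bases $B$ such that $B(-X)=\pm B(X)$.
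\end{example}

\subsection{Algorithmic issues}\label{s.algo}

Let an automaton $\Ac$ accept $S$ in base $P$, and let $Q$ be a base. Theorem~\ref{t.char} leads to the following procedure for deciding whether $S$ is $Q$-recognisable.
\begin{enumerate}
\item[0.] If $P$ and $Q$ are multiplicatively dependent, answer yes.
\item[1.] Replace $P$ and $\Ac$ by powers, so that $\Ac$ is stationary.
\item[2.] Compute generators of each module $\Pi_s$.
\item[3.] Test whether $\Ac$ is coherent.
\item[4.] Test whether some power of $Q$ belongs to $\KA$.
\end{enumerate}

By unique factorisation, Step 0 amounts to comparing $P^{(q-1)\deg Q}$ with $Q^{(q-1)\deg P}$. Step 1 is Lemma~\ref{l.stat}.

For Steps 2 and 3, note that an $\Fp[P]$-linear map between powers of $\F[X]$ is computed digit by digit from the least significant end, with a carry that is bounded by \eqref{eq.bounded}. Its graph is thus effectively recognisable. By intersection and projection, so is the image of any recognisable set.

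Lemma~\ref{l.props}(a) gives an automaton for $\Pi_s$. Indeed, the condition stated there fails exactly when a non-deterministic automaton on pairs of states, reading $T$ and guessing $y$, can go from some $(t,t)$ with $t\in\Succ(s)$ to a pair outside $\equiv_1$. The module generated by vectors $T_1,\ldots,T_k$ is a linear image of the recognisable set $\Fp[P]^k$, so we can test whether it equals $\Pi_s$. We enumerate elements of $\Pi_s$ until they generate it, which happens since $\Pi_s$ is finitely generated. This is Step 2.

For Step 3, we compute an $\Fp(P)$-linear map $E\to E$ with kernel $W_s$ that sends $M$ into $M$. We then test whether the image of the recognisable set of vectors reaching $s$ is finite.

For Step 4, suppose that $Q^b\in\KA$, and let $k$ be the degree of $Q$ over $\KA$. The minimal polynomial of $Q$ divides $Y^b-Q^b$. So its constant term is $\zeta Q^k$ for a root of unity $\zeta$. This $\zeta$ lies in $\F(X)$, hence in $\F$, and therefore $Q^{k(q-1)}\in\KA$. It suffices to test the exponents $k(q-1)$ with $1\le k\le[\F(X):\Fp(P)]$, by linear algebra over $\Fp(P)$.

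\begin{corollary}\label{c.dec}
It is decidable whether the set accepted by a given automaton in base $P$ is recognisable in a given base $Q$.
\end{corollary}

Unlike the procedure of \cite{BMMR}, this one is not claimed to be efficient: Step 1 alone may enlarge the alphabet considerably.

\section{Sets recognisable in every base}

We first show that the three classical families do not suffice.

\begin{proposition}\label{p.counter}
The set $\F[X^p]$ is recognisable in every base. It is not a Boolean combination of finite sets and of sets defined by \textup{(E1)--(E3)} with $\lambda(x)=x+\gamma$.
\end{proposition}

\begin{proof}
The set is defined by the equation $\partial_1x=0$. The derivation $\partial_1$ is $\F(X^p)$-linear, and $\F(X^p)$ contains the $p$-th power of every base. So Proposition~\ref{p.easy} applies.

Suppose that the set is such a Boolean combination, and let $D\ne0$ be a common multiple of the moduli that occur in conditions (E1). For large $n$, the polynomials $X^{pn}$, $X^{pn}+D$ and $X^{pn}+XD$ satisfy the same conditions. Then $\partial_1D=\partial_1(XD)=0$, which forces $D=0$.
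\end{proof}

Next, we exhibit two bases that are enough to test recognisability in all the others.

\begin{notation}
If $\F=\Fp$, we put $Q_0=X+1$. Otherwise, we choose $\omega$ such that $\F=\Fp(\omega)$, and we put $Q_0=(X+1)(X+\omega)^2$. In both cases, $X$ and $Q_0$ are multiplicatively independent.
\end{notation}

\begin{lemma}\label{l.Q0}
If $N=p^kn$ with $n$ prime to $p$, then $\Fp(X^N,Q_0^N)=\F(X^{p^k})$.
\end{lemma}

\begin{proof}
Let $\F'$ be a finite extension of $\F$ containing the $n$-th roots of unity. The extension $\F'(X)/\Fp(X^n)$ is Galois. Each of its automorphisms acts on $\F'$ by some $\sigma$ and sends $X$ to $\zeta X$, with $\zeta^n=1$. If it fixes $Q_0^n$, then $Q_0$ and its image have the same roots with the same multiplicities. The simple root gives $\zeta=1$, and the double root, if there is one, gives $\sigma(\omega)=\omega$. So the automorphism fixes $\F(X)$ pointwise. Hence $\Fp(X^n,Q_0^n)=\F(X)$, and the statement follows by taking $p^k$-th powers.
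\end{proof}

\begin{lemma}\label{l.diff}
A map is a differential form if and only if it is an $\F(X^{p^k})$-form for some $k$.
\end{lemma}

\begin{proof}
For $j<p^k$, we have $\binom{n+p^k}{j}\equiv\binom nj\pmod p$. So $\partial_j$ is $\F[X^{p^k}]$-linear, and it extends to an $\F(X^{p^k})$-linear map on $\F(X)$.

Conversely, it suffices to consider an $\F[X^{p^k}]$-linear map $\lambda_0:\F[X]\to\F[X]$. We have $\partial_jX^j=1$, and $\partial_jX^n=0$ for $n<j$. We can therefore choose successively $a_0,\ldots,a_{p^k-1}\in\F[X]$ such that $\sum_ja_j\partial_j$ agrees with $\lambda_0$ on $1,X,\ldots,X^{p^k-1}$. These monomials generate the $\F[X^{p^k}]$-module $\F[X]$, so the two maps are equal.
\end{proof}

\begin{theorem}\label{t.two}
For $S\subseteq\F[X]^m$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S$ is recognisable in every base.
\item[(b)] $S$ is recognisable in the bases $X$ and $Q_0$.
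\item[(c)] $S$ is $\F(X^{p^k})$-elementary for some $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Theorem~\ref{t.main} and Lemma~\ref{l.Q0} show that (b) implies (c). Since $\F(X^{p^k})$ contains the $p^k$-th power of every base, Proposition~\ref{p.easy} shows that (c) implies (a).
\end{proof}

We also obtain the pairs of bases that behave as integer bases do.

\begin{corollary}\label{c.pairs}
For multiplicatively independent bases $P,Q$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every subset of $\F[X]^m$ that is recognisable in the bases $P$ and $Q$ is recognisable in every base.
\item[(b)] For every $N\ge1$, the field $\Fp(P^N,Q^N)$ contains $\F(X^{p^k})$ for some $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems~\ref{t.main} and~\ref{t.two} show that (b) implies (a). Assume (a), and let $K=\Fp(P^N,Q^N)$. The set $S=K^m\cap M$ is the kernel in $M$ of a $K$-linear map, so it is $K$-elementary. Hence it is recognisable in the bases $P$ and $Q$, and so in every base $B$. In base $B$, the sets $S/(n,0)=(B^{-n}K)^m\cap M$ are finite in number, so two of them coincide, for some $n<n'$. They contain a non-zero vector, because every fraction has a non-zero $\Fp[P^N]$-multiple in $\F[X]$. Thus $B^{-n}K=B^{-n'}K$, that is, $B^{n'-n}\in K$. Taking $B=X$ and $B=Q_0$, we conclude with Lemma~\ref{l.Q0}.
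\end{proof}

Theorem~\ref{t.all} follows from Theorem~\ref{t.two} and Lemma~\ref{l.diff}. Theorem~\ref{t.dec} follows from Corollary~\ref{c.dec}, applied to the given base $Q$ for the first question, and to the bases $X$ and $Q_0$ for the second.

\end{document}
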